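# The algebraic degree of polynomial exponential sums in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number field generated by the exponential sum of a one-variable polynomial over every extension of its field of definition, when the characteristic is large. The result applies to polynomials over the prime field with no cyclic or Chebyshev right factor, and to Morse polynomials over any finite field. For the latter we also prove that the sums are multiplicatively independent.

## Introduction

Let $p$ be a prime, $\zeta=e^{2\pi i/p}$ and $q=p^a$. For $f\in\mathbb F_q[x]$ and $k\ge1$ we set
$$S_k(f)=\sum_{x\in\mathbb F_{q^k}}\zeta^{\operatorname{Tr}f(x)}\in\mathbb Q(\zeta),$$
the trace being taken to $\mathbb F_p$. The automorphism $\zeta\mapsto\zeta^t$ sends $S_k(f)$ to $S_k(tf)$. Finding the field $\mathbb Q(S_k(f))$, or its degree $\deg S_k(f)$, thus amounts to deciding when two such sums coincide.

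The problem of computing this degree is put forward by D. Wan in [Wa21]. For monomials it goes back to Gauss, and was studied over general finite fields by G. Myerson [My81]. For Kloosterman sums, B. Fisher [Fi92] proved that there are only the obvious coincidences when $p$ exceeds a bound exponential in the degree of the field of summation, and Wan [Wa95] obtained further results by $p$-adic methods. For a general polynomial, Wan and H. Yin [WY20] showed that $\deg S_k(f)$ is eventually periodic in $k$. Their proof uses the Skolem–Mahler–Lech theorem, and gives neither the values nor the point where periodicity starts.

We solve the problem for two classes of polynomials of degree $d\ge3$, under a lower bound on $p$ which *does not depend on $k$*.

- If $f\in\mathbb F_p[x]$ has no right composition factor of type $x^n$ ($n\ge3$) or $T_n$ ($n\ge4$), and $p>(d!)^2$, we give a closed formula for $\deg S_k(f)$ (Theorem 5.1). The sequence is periodic from $k=1$ on, with period dividing $2p$.
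- For Morse polynomials over $\mathbb F_q$, the sums attached to $s$ inequivalent polynomials are multiplicatively independent once $p$ is large in terms of $d,a,s$ (Theorem 5.3). In particular a single sum determines the polynomial, and the degree follows (Corollary 5.4).

Small primes, the excluded polynomials and sums in several variables are not treated.

In §1 we recall some facts on the roots of $f(X)=z$, and in §2 we study the vector space they span. In §3 we express the leading $p$-adic term of $S_k(f)$ through the expansion of these roots at infinity. As $p\to\infty$ this term becomes a complex integral $\int e^{\lambda f}dx$, and §4 proves a unique factorization property of such integrals. The theorems are stated and proved in §5.

*Remark.* Several ideas come from earlier work. The use of $p$-adic expansions for the degree problem is Wan's [Wa95]. The approximation of Dwork's matrix for large $p$ appears in [Zh03]. Schur rings were applied to the expansion of $f^{-1}$ by F. Pakovich and M. Muzychuk [PM09]. The monodromy of the sums $S_k(tf)$ is computed in [Ka90, Chap. 7] under a condition on the differences of the critical values, which we do not impose.

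## 1. Preliminaries

### 1.a. The roots of $f(X)=z$

Set $\mathbb F=\overline{\mathbb F}_p$. Let $f\in\mathbb F[x]$ have degree $n\geq 2$ prime to $p$, and let $G$ be its monodromy group, that is, the Galois group of $f(X)-z$ over $\mathbb F(z)$. We assume that $|G|$ is prime to $p$, which holds if $n<p$. We also assume that $f$ is *centered*, meaning that the coefficient of $x^{n-1}$ vanishes.

With $z=y^n$, there is a root
$$x(y)=\sum_{l\le1}c_l\,y^l\in\mathbb F((1/y)),\qquad c_1\ne0,\quad c_0=0.$$
Fix a primitive $n$th root of unity $\omega$. The roots are $x_i=x(\omega^iy)$ for $i\in\mathbb Z/n$, and $G$ contains the translations of $\mathbb Z/n$. Let $W_f$ be the $\mathbb F$-span of the roots. It is also spanned by the series
$$\xi_j=\frac1n\sum_i\omega^{-ij}x_i=\sum_{l\equiv j\bmod n}c_l\,y^l .$$
We denote by $G_0$ the stabilizer of $x_0$, and we call its orbits in $\mathbb Z/n$ the *basic sets*. For a basic set $Y$ we put $\eta_Y(j)=\sum_{i\in Y}\omega^{ij}$.

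**Lemma 1.1.**

1. *The $G$-module $W_f$ is irreducible.*
2. *For any basic set $Y$, we have $\sum_{i\in Y}x_i=\eta_Y(1)\,x_0$.*
3. *Let $g$ be a second such polynomial of degree $n$. If a nonzero element $u$ of $W_f$ (resp. of $W_f+W_g$) has its leading term in $y^{-\nu}$, then $\nu+1\le(n-1)!$ (resp. $\nu+1\le(n!)^2/n$).*

*Proof.* All these functions are integral over $\mathbb F[z]$. The norm of a nonzero one is therefore a nonzero polynomial in $z$.

(1) A nonzero submodule is spanned by some of the $\xi_j$. If it did not contain $\xi_1$, its elements and all their conjugates would be $O(1/y)$, and their norms would vanish. So every nonzero submodule contains $\xi_1$, and we conclude by semisimplicity.

(2) The difference of the two sides is fixed by $G_0$, hence is a polynomial in $x_0$. It is also $O(1/y)$.

(3) Let $\Gamma$ be the Galois group of the field generated by $W_f$ (resp. $W_f+W_g$). In the norm of $u$, the $n$ factors $u(\omega^iy)$ have degree $-\nu$ in $y$, and the others have degree at most $1$. Hence $0\le|\Gamma|-n-n\nu$. ∎

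### 1.b. Basic sets

The basic sets span a Schur ring over $\mathbb Z/n$ (see [Wi64, Chap. IV]). A $G_0$-stable subgroup $U\subset\mathbb Z/n$ will be called a *block*. Blocks correspond to decompositions $f=g\circ h$, the $x_i$ with $i\in U$ being the roots of $h(X)=h(x_0)$. The monodromy group of the right factor $h$ is the group of permutations of $U$ generated by $G_0$ and the translations of $U$.

We say that $U$ is *affine* if $G_0$ acts on it by multiplications by units. Every subgroup of an affine block is an affine block.

**Theorem 1.2** (Leung–Man, Evdokimov–Ponomarenko). *Let $Y$ be a basic set which is invariant under no nonzero translation. Then the subgroup generated by $Y$ is a direct product $U_0\times\dots\times U_s$ of blocks, and $Y=Y_0\times\dots\times Y_s$, where $Y_j$ is a basic set generating $U_j$. The block $U_0$, possibly trivial, is affine, and $Y_j=U_j\setminus\{0\}$ for $j\ge1$.*

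This is the theorem that a Schur ring with trivial radical over a cyclic group is a tensor product of a normal ring and of rings of rank two [LM96, EP03]. It is applied to the block generated by $Y$, of which $Y$ contains a generator by [Mu93].

If, on the other hand, $Y$ is invariant under a nonzero translation, then $\eta_Y(j)=0$ for every $j$ prime to $n$.

## 2. Polynomials without special right factor

In this section $f\in\mathbb F[x]$ is centered, of degree $d$ with $3\le d<p$.

**Definition 2.1.** A polynomial of degree $n<p$ is *special* if its monodromy group is cyclic and $n\ge3$, or dihedral of order $2n$ and $n\ge4$. It is *Morse* if it has $n-1$ distinct critical values.

Up to affine changes of coordinates over $\mathbb F$ at the source and at the target, the special polynomials are $x^n$ and the Chebyshev polynomials $T_n$. A Morse polynomial has monodromy group $\mathfrak S_n$ [Se92, §4.4], so it has no special right factor.

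**Lemma 2.2.** *If $f$ has no special right factor, every affine block has order at most $3$, and $G_0$ is transitive on its nonzero elements.*

*Proof.* An affine block of order at least $4$ contains one whose order $n$ is $4$, $6$, $9$ or a prime $\ge5$. We show that the corresponding right factor is special.

This is clear for $n=4,6$, where the only units are $\pm1$. In the other cases we use that the covering is tame. Its monodromy group is generated by one inertia generator for each finite branch point. The indices of these generators ($n$ minus the number of cycles) add up to $n-1$.

An affine map of $\mathbb Z/n$ other than the identity has index at least $(n-1)/2$. Equality holds only for the maps $i\mapsto b-i$ and, if $n=9$, for some maps of order $3$ which are trivial modulo $3$. So either there is one generator, and the group is cyclic, or there are two generators of index $(n-1)/2$. In the second case transitivity forces both to be of the form $i\mapsto b-i$, and the group is dihedral.

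Lastly, a block of order $3$ fixed pointwise by $G_0$ gives a cyclic right factor of degree $3$. ∎

**Proposition 2.3.** *If $f$ has no special right factor, then $\xi_j\ne0$ for every $j$ prime to $d$.*

*Proof.* We first note that $\eta_Y(j)=\eta_Y(1)$ for every basic set $Y$. Both sides vanish if $Y$ is invariant under a nonzero translation. Otherwise, by Theorem 1.2 and Lemma 2.2, $Y$ is a product of sets $U\setminus\{0\}$, each of which contributes a factor $-1$ to both sides.

Let $P$ be the permutation module with basis $(b_i)_{i\in\mathbb Z/d}$, and set $\varepsilon_l=\sum_i\omega^{-il}b_i$. The $\varepsilon_l$ are eigenvectors of the translations with distinct characters. Hence $P$ is multiplicity free, and each irreducible summand is spanned by some of them.

The algebra $\operatorname{End}_G(P)$ is spanned by the maps $b_i\mapsto\sum_{i'\in Y}b_{i+i'}$, which multiply $\varepsilon_l$ by $\eta_Y(l)$. It contains the projectors onto the summands, so $\varepsilon_j$ and $\varepsilon_1$ lie in the same summand. The map $b_i\mapsto x_i$ is injective on this summand because $\xi_1\ne0$. It sends $\varepsilon_j$ to $d\,\xi_j$. ∎

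**Proposition 2.4.** *Assume that $f$ has no special right factor, and that $W_{tf}=W_f$ for some $t\in\mathbb F^*$. Then $f(\alpha x)=tf(x)$ for some $\alpha\in\mathbb F^*$.*

*Proof.* Substituting $z/t$ for $z$, we see that all powers of $t$ satisfy the assumption. The elements satisfying the conclusion form a group. We may therefore assume that the order $r>1$ of $t$ is a power of a prime $\ell$.

We apply §1 to the polynomial $f^r$, of degree $n=dr$, over the field $\mathbb F(z^r)$. Its splitting field is that of $f(X)-z$, so its monodromy group has order prime to $p$. Choose $\omega$ with $\omega^d=t$. Then $f(x_i)=t^iz$, so $G_0$ preserves the class of $i$ modulo $r$. The blocks contained in $r\mathbb Z/n\mathbb Z$ correspond to right factors of $f$.

It is enough to find $i\equiv1\bmod r$ fixed by $G_0$. Indeed, Lemma 1.1(2) then gives $x_i=\omega^ix_0$, and $\alpha=\omega^i$ is suitable.

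By assumption, $x_0$ is a linear combination of the $x_i$ with $i\equiv1\bmod r$. Averaging over $G_0$ and using Lemma 1.1(2), we find a basic set $Y\subset1+r\mathbb Z$ with $\eta_Y(1)\ne0$. Theorem 1.2 applies to $Y$. As $r$ is a prime power, one of the blocks $U_j$ maps onto $\mathbb Z/r$.

If $j\ge1$, the set $U_j\setminus\{0\}$ lies in a single class modulo $r$. This forces $|U_j|=r=2$, and the nonzero element of $U_j$ is fixed.

If $j=0$, then $G_0$ acts on $U_0$ by multipliers congruent to $1$ modulo $r$. The kernel of $U_0\to\mathbb Z/r$ is an affine block for $f$. By Lemma 2.2 its order $n'$ is at most $3$, and if $n'=3$ some multiplier is $-1$ modulo $3$, so that $\ell\ne3$. Two cases remain.

- If $n'$ is prime to $\ell$, the $\ell$-part of $U_0$ maps isomorphically onto $\mathbb Z/r$, so it is fixed pointwise.
- If $n'=\ell=2$, then $|U_0|=2r$ and the multipliers lie in $\{1,1+r\}$. If $1+r$ occurred, $Y_0$ would be invariant under the translation of order $2$, and so would $Y$. Hence $U_0$ is fixed pointwise. ∎

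## 3. The leading $p$-adic term

In this section $f=\sum a_ix^i\in\mathbb F_q[x]$ is centered, has degree $d\ge3$ and no special right factor, and $p>(d!)^2$.

We recall Dwork's splitting function [Dw62]. Let $\mathrm{AH}(X)=\exp\sum_{i\geq0}X^{p^i}/p^i\in\mathbb Z_p[[X]]$. There is a uniformizer $\pi$ of $\mathbb Q_p(\zeta)$ such that
$$\sum_{i\ge0}\pi^{p^i}/p^i=0,\qquad \mathrm{AH}(\pi)=\zeta.\tag{3.1}$$
For $b\in\mathbb F_{p^n}$ with Teichmüller lift $\hat b$, one has $\zeta^{\operatorname{Tr}b}=\prod_{0\le l<n}\mathrm{AH}(\pi\hat b^{p^l})$.

We normalize the valuation by $\operatorname{ord}\pi=1$, and we write $O(\pi^\rho)$ for an element of valuation at least $\rho$. The ring $R=W(\mathbb F_q)[\pi]$ satisfies $R/pR=\mathbb F_q[\pi]/(\pi^{p-1})$. Let $\varphi$ be its Frobenius automorphism fixing $\pi$. We set
$$\Theta(x)=\prod_i\mathrm{AH}(\pi\hat a_ix^i)=\sum_j\Theta_jx^j,\qquad N_f=\prod_{0\le l<a}\varphi^l(\Theta_{p-1})\in\mathbb Z_p[\zeta].$$
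Then $\operatorname{ord}\Theta_j\ge j/d$, and $\Theta(x)\equiv\sum_{m<p-1}\pi^mf(x)^m/m!$ modulo $p$.

By Proposition 2.3, $\xi_p\ne0$. Let its leading term be $c_{-\nu}y^{-\nu}$, and set
$$w=\frac{p-1}{d},\qquad m_0=\frac{p+\nu}{d},\qquad\rho=\frac{3w}2-m_0=\frac{p-3-2\nu}{2d}.$$
Lemma 1.1(3) gives $\nu<(d-1)!$, hence $\rho>1$.

**Lemma 3.1.** *Modulo $O(\pi^{3w/2})$ we have*
$$\Theta_{p-1}\equiv-d\,c_1^{-p}\sum_{1\le m<3w/2}c_{p-dm}\,\frac{\pi^m}{(m-1)!}.$$
*In particular $\operatorname{ord}\Theta_{p-1}=m_0$. Modulo $O(\pi^\rho)$, the unit $\pi^{-m_0}\Theta_{p-1}$ is a constant times $P_f(\pi)$, where*
$$P_f(\lambda)=\sum_{0\le l<\rho}\frac{c_{-\nu-dl}}{c_{-\nu}}\cdot\frac{\lambda^l}{(\nu/d)(\nu/d+1)\cdots(\nu/d+l-1)}.\tag{3.2}$$

*Proof.* The coefficient of $x^{p-1}$ in $f^m$ is the coefficient of $1/y$ in $y^{dm}x(y)^{-p}x'(y)$. In characteristic $p$ we have $x(y)^{-p}=(c_1y)^{-p}(1+O(y^{-p}))$. For $dm<2p-1$ the coefficient is thus $c_1^{-p}(p-dm)c_{p-dm}$. The last assertion follows from $m_0\equiv\nu/d\bmod p$. ∎

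**Proposition 3.2.** *For every $k\ge1$ there exists $v=1+O(\pi^\rho)$ in $\mathbb Z_p[\zeta]$ such that*
$$S_k(f)=-(N_f\,v)^k.$$

*Proof.* Set $n=ak$ and $Q=p^n$. We sum $\prod_{l<n}\Theta^{\varphi^l}(\hat x^{p^l})$ over $x\in\mathbb F_Q$. Only exponents divisible by $Q-1$ contribute.

For $i_0\ge1$, the solutions of $\sum_lj_lp^l=(Q-1)i_0$ in integers $j_l\ge0$ can be written uniquely as $j_l=pi_{l+1}-i_l$, with integers $i_l\ge1$ and $i_n=i_0$. Therefore
$$S_k(f)=Q\,\theta+(Q-1)\lim_{J\to\infty}\operatorname{Tr}A_J^k,$$
where $\theta$ is integral, $A_J=M^{\varphi^{a-1}}\cdots M^\varphi M$ and $M=(\Theta_{pi-j})_{1\le i,j\le J}$.

We conjugate all the $M^{\varphi^l}$ by one diagonal matrix over $\overline{\mathbb Q}_p$, chosen so as to add
$$\frac{j-i}d+\frac w2\,(\mathbf 1_{i=1}-\mathbf 1_{j=1})$$
to the valuation of the entry $(i,j)$. Every entry other than $(1,1)$ then has valuation at least $3w/2=m_0+\rho$. Hence $A_J$ is conjugate to $N_fB$, with $B=\operatorname{diag}(1,0,\dots,0)+O(\pi^\rho)$.

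Since $B^2-B=O(\pi^\rho)$, one eigenvalue of $B$ is $u=1+O(\pi^\rho)$, and the others are $O(\pi^\rho)$. As $\rho>1$, we have
$$\operatorname{ord}(u^k-1)\ge\rho+\operatorname{ord}k,\qquad k\rho\ge\rho+k-1\ge\rho+\operatorname{ord}k.$$
Moreover $\operatorname{ord}(Q/N_f^k)=n(p-1-m_0)\ge k\rho$. It follows that
$$S_k(f)=-N_f^k(1+\epsilon),\qquad\epsilon\in\mathbb Q_p(\zeta),\quad\operatorname{ord}\epsilon\ge\rho+\operatorname{ord}k.$$
We take $v=\exp(k^{-1}\log(1+\epsilon))$, which converges since $\rho>1$. ∎

We will use that the roots of unity of $\mathbb Q_p(\zeta)$ are the $\kappa\zeta^c$ with $\kappa^{p-1}=1$ and $c\in\mathbb F_p$. Modulo $p$, the number $\zeta^c$ is the truncated series $\exp(c\pi)$.

## 4. Exponential integrals of Morse polynomials

Let $f\in\mathbb C[x]$ be a Morse polynomial of degree $d\ge3$, with critical values $s_1,\dots,s_{d-1}$. Let $M_f$ be the first de Rham cohomology of $e^{\lambda f}$, a differential module of rank $d-1$ over $\mathbb C(\lambda)$. Its solution space $V_f$ is the space of rapid decay cycles. Let $G_f\subset\mathrm{GL}(V_f)$ be its differential Galois group. We use the following classical facts.

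**(a)** The module $M_f$ is the generic fibre of the Fourier transform of a simple module $\mathcal N_f$ over the Weyl algebra. Here $\mathcal N_f$ is the minimal extension of the local system of functions of sum zero on the fibres of $f$ (see [Ka90, Ma91]).

**(b)** By the stationary phase formula (see [Sa08, §5]), the formal type of $M_f$ at $\lambda=\infty$ is the direct sum of the rank-one modules attached to $e^{s_i\lambda}\lambda^{-1/2}$.

**(c)** Fix $\lambda_0$ and the numbering so that $\operatorname{Im}(\lambda_0s_i)$ is strictly increasing. The Lefschetz thimbles $\Gamma_i$ over the half-lines $s_i-\lambda_0^{-1}\mathbb R_+$ form a basis of $V_f$. The difference of the two ends of $\Gamma_i$ is a root $\delta_i=e_b-e_{b'}\in\mathbb Z^d$, and these roots are the edges of a spanning tree on $d$ vertices. Let $L$ be the upper unitriangular matrix with $L+{}^tL=(\delta_i\cdot\delta_j)$. The Stokes matrices for the two half-turns starting at $\lambda_0$ are $L^{-1}$ and ${}^tL^{-1}$ (see [Ph85], [Ma91, Chap. XII]).

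**(d)** By Ramis's theorem [PS03, Chap. 8], $G_f$ contains $L$, ${}^tL$ and the exponential torus $\mathbb T$. This torus is diagonal in the basis $(\Gamma_i)$, and its weights satisfy the same $\mathbb Z$-linear relations as the $s_i$.

**Proposition 4.1.** *The Lie algebra $\mathfrak g$ of $G_f$ acts irreducibly on $V_f$. The algebra $[\mathfrak g,\mathfrak g]$ is simple, and $V_f$ is one of its fundamental representations.*

*Proof.* The weights of $\mathbb T$ are distinct, so a $\mathfrak g$-stable subspace is spanned by some of the $\Gamma_i$. It is stable under the unipotent matrices $L$ and ${}^tL$. Since the tree is connected, it is $0$ or $V_f$.

Thus $\mathfrak g$ is reductive. Its diagonal part is a Cartan subalgebra, with distinct weights $\chi_i$ on $V_f$. The element $(\operatorname{Im}\lambda_0s_i)_i$ of $\operatorname{Lie}\mathbb T$ shows that the roots having upper triangular root vectors form a positive system. Fix a real linear form $h$ which is positive on these roots and takes distinct values on distinct roots.

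Write $\log L=\sum_{\beta>0}X_\beta$. Each simple factor of $\mathfrak g$ has a root with $X_\beta\ne0$. Otherwise $L_{ij}$ would vanish whenever $\chi_i$ and $\chi_j$ differ on this factor, contrary to the connectedness of the tree.

Within a given simple factor, choose such a root $\beta$ with $h(\beta)$ minimal. The components of $L$ of weights $\beta$ and $2\beta$ are then $X_\beta$ and $X_\beta^2/2$. So both matrices have entries in $\{0,\pm1\}$. But $X_\beta$ has at most one nonzero entry in each row and column, so $X_\beta^2$ also has entries in $\{0,\pm1\}$. Hence $X_\beta^2=0$, and $|\langle\chi_i,\beta^\vee\rangle|\le1$ for all $i$.

The dominant conjugate of $\beta^\vee$ involves every simple coroot of the factor. The highest weight of $V_f$ is therefore fundamental on this factor.

Suppose that there are two simple factors, with roots $\beta,\beta'$ chosen as above. The component of $L$ of weight $\beta+\beta'$ is $X_\beta X_{\beta'}$, and those of weights $\pm(\beta-\beta')$ vanish. As $V_f$ is a tensor product, some thimble $\Gamma$ satisfies $X_\beta X_{\beta'}\Gamma\ne0$. The vectors $\Gamma$, $X_\beta\Gamma$, $X_{\beta'}\Gamma$, $X_\beta X_{\beta'}\Gamma$ are then four of the thimbles, up to orientation. Their roots $\delta$ have Gram matrix
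$$\begin{pmatrix}2&1&1&1\\1&2&0&1\\1&0&2&1\\1&1&1&2\end{pmatrix},$$
which has determinant $4$. On the other hand, they form a connected set of four edges of a tree. They are thus a basis of a lattice of type $A_4$, of determinant $5$. This is a contradiction. ∎

**Lemma 4.2.** *Let $H$ be a simply connected semisimple group over an algebraically closed field $K$ of characteristic zero. A nonzero element of the isotypic component of $K[H]$ attached to a fundamental weight is irreducible.*

*Proof.* Order the weights by a linear form which is injective on the weight lattice and positive on the simple roots. For $0\ne A\in K[H]$, let $\mu(A)$ be the largest highest weight among its isotypic components.

The Cartan product of two nonzero vectors is nonzero, being a product of sections of line bundles on the flag variety of $H\times H$. Hence $\mu(AA')=\mu(A)+\mu(A')$. A fundamental weight is not a sum of two nonzero dominant weights, and $\mu(A)=0$ only for constants. ∎

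**Proposition 4.3.** *Let $f_1,\dots,f_r$ be complex Morse polynomials of degree at least $3$. Let $E_l=\int_{\gamma_l}e^{\lambda f_l}dx$ be nonzero integrals, each equal to a rational power of $\lambda$ times an entire function. Assume that*
$$\sum_lm_l\,E_l'/E_l\in\mathbb C(\lambda),\qquad m_l\in\mathbb C.$$
*Then the indices can be partitioned into classes such that the $m_l$ add up to zero in each class, and any two polynomials $f,g$ in the same class satisfy $g(x)=f(\alpha x+\beta)+\gamma$ for some $\alpha,\beta,\gamma\in\mathbb C$.*

*Proof.* Let $K$ be the algebraic closure of $\mathbb C(\lambda)$, and let $H$ be the Galois group of $\bigoplus M_{f_l}$ over $K$. It is connected, and it maps onto the identity component of each $G_{f_l}$. By Proposition 4.1 it is reductive. The Picard–Vessiot ring is $H$-isomorphic to $K[H]$ [PS03, Chap. 1].

Let $\widetilde H\to H$ be a finite covering by the product of a torus and a simply connected semisimple group. The ring $K[\widetilde H]$ is factorial [Po74], and its units are the multiples of characters. The translates of $E_l$ span a copy of $V_{f_l}$. By Proposition 4.1 and Lemma 4.2, $E_l$ is irreducible in $K[\widetilde H]$.

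We put two indices in the same class when the corresponding elements are associated. Their quotient is then a semi-invariant of $H$, so its logarithmic derivative lies in $K$. Choose a representative $E_C$ of each class $C$, and set $m_C=\sum_{l\in C}m_l$. We obtain
$$\sum_Cm_C\,E_C'/E_C\in K.$$

If $m_C\ne0$, this relation shows that $E_C$ divides $E_C'$ in $K[\widetilde H]$. The same then holds in the normal ring $K[H]$. So $E_C$ generates a nonzero proper differential ideal of a Picard–Vessiot ring, which is impossible. Hence every $m_C$ vanishes.

Let now $f,g$ belong to the same class, and let $u$ be the quotient of the integral of $g$ by that of $f$. The function $u'/u$ is algebraic and meromorphic on $\mathbb C$, hence rational. So $u$ is a rational function times $\lambda^\mu e^{b(\lambda)}$, with $b$ a polynomial.

By irreducibility, each integral generates its differential module. Thus $M_g$ is the twist of $M_f$ by $\lambda^\mu e^{b(\lambda)}$. Fact (b) shows that $b'$ is a constant $\gamma$ and that $\mu\in\mathbb Z$. In other words, $M_g\simeq M_{f+\gamma}$.

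A simple module over the Weyl algebra with nonzero generic fibre is the socle of that fibre. By (a) and Fourier inversion, $\mathcal N_g\simeq\mathcal N_{f+\gamma}$. The polynomials $g$ and $f+\gamma$ therefore have the same degree $d$ and the same splitting field.

The two identifications of its Galois group with $\mathfrak S_d$ have the same transpositions, since these are the reflections of the local system. They thus differ by an inner automorphism. The two coverings are then isomorphic, and an isomorphism between them is an affine map. ∎

## 5. Degree and independence of exponential sums

### 5.a. Polynomials over the prime field

A translation of $x$ does not change $S_k(f)$, so we may assume that $f$ is centered. We write
$$f=a_0+\sum_{i\in I}a_ix^i,\qquad I\subset\{1,\dots,d\},\quad a_i\ne0\ \text{ for } i\in I,$$
and we set $m=\gcd I$ and $e=\gcd\{d-i\mid i\in I\}$. If $f$ has no special right factor, then $m\le2$ and $e\ne0$.

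**Theorem 5.1.** *Let $f\in\mathbb F_p[x]$ be centered, of degree $d\ge3$, without special right factor, and let $p>(d!)^2$. For every $k\ge1$,*
$$\deg S_k(f)=\begin{cases}p-1&\text{if }ka_0\ne0\text{ in }\mathbb F_p,\\[4pt]\dfrac{m\,(p-1)}{\gcd\bigl(e,\ (p-1)\gcd(m,k)\bigr)}&\text{otherwise.}\end{cases}$$

**Remarks 5.2.**

1. As $\mathbb Q(\zeta)/\mathbb Q$ is cyclic, the degree determines the field $\mathbb Q(S_k(f))$.
2. Some restriction on $f$ is needed. If $p\equiv2\bmod3$ and $k$ is odd, then $S_k(x^3+1)=0$.

*Proof of Theorem 5.1.* Let $t\in\mathbb F_p^*$ with $t\ne1$. We claim that $S_k(tf)=S_k(f)$ if and only if
$$ka_0=0\quad\text{and}\quad f(\alpha x)-a_0=t\,(f(x)-a_0)\ \text{ for some }\alpha\in\mathbb F_{p^k}^*.\tag{5.1}$$
The condition is clearly sufficient.

Conversely, assume that the two sums are equal. The polynomials $f$ and $tf$ have the same $\nu$, hence the same $m_0$ and $\rho$. Proposition 3.2 gives
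$$N_{tf}=\kappa\,\zeta^c\,N_f\,(1+O(\pi^\rho)),\qquad\kappa^{p-1}=\kappa^k=1,\quad kc=0\text{ in }\mathbb F_p.$$
Set $g=tf-c$. Since $N_g\equiv\zeta^{-c}N_{tf}\bmod p$, we get $N_g=\kappa N_f+O(\pi^{3w/2})$.

We identify $\kappa$ with its class in $\mathbb F_p^*$. By Lemma 3.1, the element
$$c_1(g)^{-p}\,\xi_p(g)-\kappa\,c_1(f)^{-p}\,\xi_p(f)$$
of $W_f+W_g$ is $O(y^{-(p-3)/2})$. As $(p-3)/2>(d!)^2/d$, it vanishes by Lemma 1.1(3). So $W_f$ and $W_g$ have a nonzero element in common, and $W_f=W_g$ by Lemma 1.1(1).

Set $z_0=c/(t-1)$, so that $g-z_0=t(f-z_0)$. Proposition 2.4, applied to $f-z_0$, gives $\alpha\in\mathbb F^*$ with $g(x)=f(\alpha x)$. Setting $x=0$, we find $c=(t-1)a_0$, hence $ka_0=0$.

Comparing the coefficients of $x^{p-1}$ in $g^{m_0}$ and in $f^{m_0}$, we find $\alpha^{p-1}=\kappa$. Thus $\alpha^{p^k-1}=\kappa^k=1$. This proves the claim.

It remains to count the $t$ satisfying (5.1) when $ka_0=0$. The condition means that $\alpha^i=t$ for all $i\in I$. The possible $\alpha$ are the elements of $\mathbb F_{p^k}^*$ with $\alpha^e=1$ and $\alpha^m\in\mathbb F_p$. They form a group of order
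$$\gcd\bigl(e,\ m(p-1),\ p^k-1\bigr)=\gcd\bigl(e,\ (p-1)\gcd(m,k)\bigr).$$
On this group, the map $\alpha\mapsto t=\alpha^d$ has a kernel of order $\gcd(e,d)=m$. The formula follows. ∎

### 5.b. A cubic example

Take $f=x^3+bx$ with $b\in\mathbb F_p^*$ and $p\ge37$. The binomial formula gives
$$P_f(\lambda)=\begin{cases}1-b^3\lambda^2/18+\cdots&\text{if }p\equiv1\bmod3,\\ 1-b^3\lambda^2/36+\cdots&\text{if }p\equiv2\bmod3.\end{cases}$$
We have $P_{tf}(\lambda)=P_f(t\lambda)$. By Proposition 3.2, the equality $S_k(tf)=S_k(f)$ implies $P_f(t\pi)\equiv\exp(c\pi)P_f(\pi)$ modulo $\pi^3$. This forces $c=0$ and $t^2=1$. So $S_k(f)$ generates the maximal real subfield of $\mathbb Q(\zeta)$ for every $k$, in agreement with Theorem 5.1.

### 5.c. Morse polynomials over a finite field

We say that $f,g\in\mathbb F_q[x]$ are *equivalent* if
$$g(x)=f^\sigma(\alpha x+\beta)+\gamma\tag{5.2}$$
for some $\sigma\in\operatorname{Gal}(\mathbb F_q/\mathbb F_p)$ and $\alpha,\beta,\gamma\in\mathbb F$.

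If $f$ is Morse and $3\le d<p$, the triple $(\alpha,\beta,\gamma)$ is unique for a given $\sigma$. Indeed, $\gamma$ is determined by the sum of the critical values, and the affine map is then determined on the critical points. Hence $\alpha,\beta,\gamma\in\mathbb F_q$.

**Theorem 5.3.** *Given $d,a,s$, there is a constant $B(d,a,s)$ with the following property. Let $p>B(d,a,s)$, and let $f_1,\dots,f_s\in\mathbb F_{p^a}[x]$ be pairwise inequivalent Morse polynomials of degrees between $3$ and $d$. Then, for all $k_1,\dots,k_s\ge1$, the numbers*
$$p,\ S_{k_1}(f_1),\ \dots,\ S_{k_s}(f_s)$$
*are nonzero and multiplicatively independent.*

*Proof.* We may assume that the $f_j$ are centered and that $p>(d!)^2$. By Proposition 3.2, $S_{k_j}(f_j)=-(N_{f_j}v_j)^{k_j}\ne0$. Let $\rho$ be the smallest of the numbers $\rho$ attached to the $f_j$ in §3.

Suppose that $\prod_jS_{k_j}(f_j)^{n_j}\in p^{\mathbb Z}$, with integers $n_j$ not all zero. Let $m_j$ be the integers $n_jk_j$ divided by their greatest common divisor. Then a positive power of
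$$X=\prod_j(N_{f_j}v_j)^{m_j}$$
lies in $p^{\mathbb Z}$.

By (3.1), $-\pi^{p-1}/p\equiv1\bmod p$. So there exists $\varpi\in\mathbb Q_p(\zeta)$ with $\varpi^{p-1}=-p$ and $\varpi/\pi\equiv1\bmod p$. The unit $X\varpi^{-\operatorname{ord}X}$ is a root of unity.

Let $f_{j,l}$, for $0\le l<a$, be the Frobenius conjugates of $f_j$. By Lemma 3.1, for some $c\in\mathbb F_p$,
$$\prod_{j,l}P_{f_{j,l}}(\lambda)^{m_j}\equiv\exp(c\lambda)\quad\text{in }\mathbb F_q[\lambda]/(\lambda^{\lceil\rho\rceil}).$$
Taking logarithmic derivatives, we obtain
$$\sum_{j,l}m_j\,P'_{f_{j,l}}/P_{f_{j,l}}\equiv c\mod\lambda^{\lceil\rho\rceil-1},\tag{5.3}$$
where the $m_j$ are not all zero in $\mathbb F_p$.

Assume that this happens for infinitely many $p$. Take the ultraproduct of the corresponding fields $\overline{\mathbb F}_p$ along a nonprincipal ultrafilter. It is algebraically closed, of characteristic zero and of the cardinality of the continuum, so we identify it with $\mathbb C$.

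The degrees $d_j$ and the integers $\nu_j$ are bounded, hence constant along the ultrafilter, while $\rho\to\infty$. We get complex Morse polynomials $f_{j,l}$ together with expansions of their roots, and complex numbers $c$ and $m_j$, the $m_j$ not all zero. For $j\ne j'$, the polynomials $f_{j,l}$ and $f_{j',l'}$ do not differ by an affine change of variable and an additive constant. The congruence (5.3) becomes an identity in $\mathbb C[[\lambda]]$, the sum in (3.2) now running over all $l\ge0$.

Let $f$ be one of these complex polynomials, and write $d$ and $\nu$ for its invariants. The series $\xi_{-\nu}=\sum_lc_{-\nu-dl}\,z^{-\nu/d-l}$ converges for large $|z|$, and $\nu/d\notin\mathbb Z$. On a large Hankel contour, termwise integration gives
$$\frac1{2\pi i}\int e^{\lambda z}\,d\xi_{-\nu}(z)=-\sum_{l\ge0}\frac{c_{-\nu-dl}\,\lambda^{\nu/d+l}}{\Gamma(\nu/d+l)}=-\frac{c_{-\nu}}{\Gamma(\nu/d)}\,\lambda^{\nu/d}P_f(\lambda).$$
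Since $\xi_{-\nu}$ is a linear combination of the roots of $f(X)=z$, the left-hand side is $\int_\gamma e^{\lambda f}dx$ for some $\gamma\in V_f$. The series $P_f$ is entire.

Proposition 4.3 therefore applies. Each of its classes involves a single value of $j$, so a positive integer multiple of each $m_j$ vanishes. This is a contradiction. ∎

The proof does not give an explicit value of $B(d,a,s)$.

**Corollary 5.4.** *Let $p>\max(d,B(d,a,2))$, let $f,g\in\mathbb F_q[x]$ be Morse polynomials of degrees between $3$ and $d$, and let $k\ge1$. Then $S_k(f)=S_k(g)$ if and only if a relation (5.2) holds with $k\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\gamma=0$.*

*Consequently, $\mathbb Q(S_k(f))$ is the fixed field of the group of those $t\in\mathbb F_p^*$ for which $g=tf$ satisfies such a relation. For a given $f$, this field depends only on whether $p$ divides $k$.*

*Proof.* A relation (5.2) gives $S_k(g)=\zeta^{k\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\gamma}S_k(f)$, and $S_k(f)\ne0$. On the other hand, by Theorem 5.3, equality of the two sums implies that $f$ and $g$ are equivalent. ∎
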